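\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator*{\Res}{Res}

\title{Seiberg-Witten Theory of Arbitrary Simple Gauge Groups\\
and Hypergeometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periods of pure $N=2$ Yang-Mills theory are known to be Appell-Horn
functions for the classical groups of rank two, and series of order three for
$G_2$. We show that one hypergeometric series in $r$ variables, with a single
product of Gamma functions as its coefficient, gives all $2r$ electric and
magnetic periods for every simple gauge group of rank $r$, including $F_4$,
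$E_6$, $E_7$ and $E_8$. We construct the cycles, prove that the set of periods
is complete, and continue it to strong coupling. For the simply laced groups
and $G_2$ this yields the full Taylor series at the origin of the moduli space,
previously obtained for $SU(N)$. For $G_2$ we reduce the third order equation
to two Picard-Fuchs equations of second order. We also prove that no algebraic
change of variables turns the $G_2$ system into any of the fourteen Appell-Horn
systems.
\end{abstract}

\section{Introduction}

The solution of Seiberg and Witten \cite{SW} reduces the low energy dynamics of
$N=2$ gauge theory to period integrals. For a general simple gauge group
without matter, the geometry is the spectral curve of a periodic Toda lattice
\cite{MW}, or equivalently a fibration of ALE spaces \cite{KLMVW,LW,TT,KMST}.
To obtain masses and couplings one still has to evaluate the integrals.

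For $SU(3)$ they are Appell functions \cite{KLT}. Masuda, Sasaki and Suzuki
\cite{MSS} extended this to the other classical groups of rank two. For $G_2$,
whose Picard-Fuchs equations had been derived by Ito \cite{Ito}, they found a
series of order three in one special parameterization. They left open how its
third order equation reduces to the Picard-Fuchs equations. They also inferred
that $G_2$ lies outside the Appell-Horn class. The order of one series does not
decide this, since their $B_2$ theory has a solution of order three and is
nevertheless governed by Horn's $H_5$.

At higher rank, weak coupling expansions are known for the classical groups
\cite{DKP,Ali}, and hypergeometric series for $SU(N)$ and $SO(2N)$ were given
in \cite{MS}. For the simply laced groups, Ito and Yang \cite{IY} wrote the
electric periods as sums of derivatives of the classical roots, and obtained
the magnetic ones from the instanton expansion of the prepotential. At strong
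coupling, D'Hoker, Dumitrescu and Nardoni \cite{DDN} found all Taylor
coefficients of the $SU(N)$ periods at the origin. We know of no closed formula
for the coefficients of the full set of periods of $F_4$ or $E_r$ in either
region, nor of a counterpart of \cite{DDN} for general groups.

In this article we give such formulas for all simple groups at once, and we
settle both questions about $G_2$. Several ingredients are borrowed. The series
are Gamma series in the sense of Gelfand, Kapranov and Zelevinsky \cite{GKZ}.
Expansions of this kind for periods of isolated singularities, which form our
classical limit, go back to Noumi \cite{Noumi}. Differentiation with respect to
an exponent is the Frobenius method as used in \cite{HKTY}. The idea of
expanding at large top Casimir and using a Barnes integral in the instanton
number is taken from \cite{MS,MSS}. We apply it to the threefold instead of the
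curve, because there each modulus multiplies a single monomial for every group.

Section two reviews the geometry, and section three states the general
formulas. Sections four and five treat the simply laced groups and
$B_r,C_r,F_4$. Section six deals with $G_2$, and section seven concludes. The
longer proofs are in three appendices.

\section{Review of the Seiberg-Witten geometry}

For a simple group of rank $r$ the ALE fibration is the threefold
$\cX\subset\mathbb C^3\times\mathbb C^*$ given by
\begin{equation}\label{X}
z\phi_++\frac{\mu}{z}\phi_-=H,\qquad
H=X+Y-w^2+v+\sum_{i=1}^{r-1}u_if_i,\qquad X=x^p,\quad Y=x^ey^q,
\end{equation}
with the holomorphic three-form
\begin{equation}
\Omega=\frac{dx\wedge dy\wedge dw}{z\phi_+-\mu\phi_-/z}.
\end{equation}
Here $u_i$ and $v$ are the moduli and $\mu\propto\Lambda^{2h^\vee}$. We put
$\phi=\phi_+\phi_-=X^\alpha Y^\beta$. The data are as follows, with $r\ge4$ for
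$D_r$ and $r\ge2$ for $B_r,C_r$.
\begin{center}\small
\begin{tabular}{c|c|l|c|c|c}
 &$(p,q,e)$&$f_i$&$\phi_+,\phi_-$&$(\alpha,\beta)$&$h,\ h^\vee$\\ \hline
$A_r$&$(r+1,2,0)$&$x,\dots,x^{r-1}$&$1,1$&$(0,0)$&$r+1,\ r+1$\\
$D_r$&$(r-1,2,1)$&$x,\dots,x^{r-2},y$&$1,1$&$(0,0)$&$2r-2,\ 2r-2$\\
$E_6$&$(4,3,0)$&$x,x^2,y,xy,x^2y$&$1,1$&$(0,0)$&$12,\ 12$\\
$E_7$&$(3,3,1)$&$x,x^2,y,xy,x^2y,y^2$&$1,1$&$(0,0)$&$18,\ 18$\\
$E_8$&$(5,3,0)$&$x,x^2,x^3,y,xy,x^2y,x^3y$&$1,1$&$(0,0)$&$30,\ 30$\\
$B_r$&$(2r,2,0)$&$x^2,x^4,\dots,x^{2r-2}$&$x,x$&$(1/r,0)$&$2r,\ 2r-1$\\
$C_r$&$(r,2,1)$&$x,\dots,x^{r-1}$&$y,y$&$(-1/r,1)$&$2r,\ r+1$\\
$F_4$&$(4,3,0)$&$x^2,y,x^2y$&$x,x$&$(1/2,0)$&$12,\ 9$\\
$G_2$&$(3,3,0)$&$xy$&$x,y$&$(1/3,1/3)$&$6,\ 4$
\end{tabular}
\end{center}
The last four rows are the twisted fibrations of type $A_{2r-1}$, $D_{r+1}$,
$E_6$ and $D_4$ \cite{MW,KMST}, written on a $k$-fold cover of the base, with
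$k=2,2,2,3$. The deck transformation $\sigma$ changes the signs of $x,w,z$ for
$B_r$ and $F_4$, and those of $y,w,z$ for $C_r$. For $G_2$ it is
$(x,y,z)\to(\omega x,\omega^{-1}y,\omega^{-1}z)$ with $\omega=e^{2\pi i/3}$. It
acts freely and preserves $\Omega$. For the other rows $k=1$.

Throughout, a \emph{period} is an integral of $\Omega$ over a compact
three-cycle of $\cX$. For the classical groups $\cX$ is a fibration of conics
in $(y,w)$. The conic degenerates on the usual curve, and integration over its
vanishing circle reduces $\Omega$ to the usual differential. Section six makes
the same comparison for $G_2$.

If $H$ has dimension $h$, then $\Omega$, $v$ and $\mu$ have dimensions $1$, $h$
and $2h^\vee$. We call the dimension of $u_i$ $d_i$, so that $2\le d_i<h$, and
set
\begin{equation}
\gamma=2-\alpha-\beta=2h^\vee/h .
\end{equation}

We use three standard facts on the unfolding of a simple singularity with
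Milnor number $N$ \cite{AGV}.
\begin{enumerate}
\item The smooth surfaces form a locally trivial family, and each is
homotopically a bouquet of $N$ two-spheres.
\item For $u=0$ and $v\ne0$, the forms $f\,dx\,dy\,dw/dH$, with $f$ in a
monomial basis of the Jacobian ring, are a basis of the second cohomology of
$\{H=0\}$.
\item The discriminant has dimension $Nh$. In a one-parameter family, a
singular fibre adds as many three-cells as its total Milnor number, which is at
most the order of vanishing of the discriminant.
\end{enumerate}
In every row $Nh=krh^\vee$, and the surfaces $X+Y-w^2=\phi_\pm$ are smooth. The
discriminant of the fibre of $\cX$ over $z$ is therefore a Laurent polynomial
whose extreme terms are nonzero constant multiples of $z^{kr}$ and
$(\mu/z)^{kr}$. It has $2kr$ zeros, and none can escape to $0$ or $\infty$.
Hence periods can be continued along any path on which $\mu\ne0$ and $\cX$
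stays smooth.

At a singular point of $\cX$ with $u=0$, the derivatives $z\pa_z$, $x\pa_x$,
$y\pa_y$ of (\ref{X}) give $z\phi_+=\mu\phi_-/z=c$, $X=\alpha c$ and
$Y=\beta c$ for some $c$. Then $v=\gamma c$ and $c^2=\mu\phi$. So on the
$v$-axis $\cX$ can be singular only at $v=0$ and at finitely many points with
\begin{equation}\label{vstar}
|v|=v_*=\gamma\left(|\alpha|^\alpha\beta^\beta|\mu|\right)^{1/\gamma}
\qquad(0^0=1).
\end{equation}

\section{General simple gauge group}

For $\ell\in\mathbb Z_{\ge0}^{r-1}$ and $s\in\mathbb C$, define three affine
functions $A,B,C$ of $(\ell,s)$ by
\begin{equation}\label{ABC}
X^AY^B=xy\,\phi^s\prod_if_i^{\ell_i},\qquad
C=A+B-\frac12-|\ell|-2s=\frac{1-\sum_id_i\ell_i-2h^\vee s}{h}.
\end{equation}
The first equation is an equality of the exponents of $x$ and $y$, and
$|\ell|=\sum\ell_i$. For $j=(j_1,j_2)\in\mathbb Z^2$ put
\begin{align}
T(\ell,s)&=\frac{u^\ell\,\mu^s\,v^C}
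{\ell!\;\G(1+s)^2\,\G(1-A)\,\G(1-B)\,\G(1+C)},\label{T}\\
\Phi_j(\ep)&=\sum_{\ell}\sum_{n\ge0}
e^{2\pi i(j_1A+j_2B)}\,T(\ell,s)\Big|_{s=n+\ep}.\label{Phi}
\end{align}
For $D_r$ and $E_7$ we need one more series $\Phi_*$. It is obtained by keeping
only the terms with $A\in\mathbb Z$, for which also $B\in\mathbb Z$, and
replacing $e^{2\pi i(j_1A+j_2B)}/\G(1-B)$ by $(-1)^B\G(B)$. We let $j$ include
the value $*$ in these cases.

Our first result is the following. \emph{The series converge absolutely when
$u_i/v^{d_i/h}$ and $\mu/v^\gamma$ are small. There are integral cycles
$\cA_j,\cB_j$ in $\cX$ such that}
\begin{equation}\label{weak}
a_j:=\frac1{2\pi i\kappa}\int_{\cA_j}\Omega=\Phi_j(0),\qquad
a_{D,j}:=\frac1{2\pi i\kappa}\int_{\cB_j}\Omega=-\frac1{2\pi i}\Phi_j'(0),
\end{equation}
\emph{where $\kappa=(2\pi i)^2\sqrt\pi/pq$, or $\kappa=2\pi i\sqrt\pi$ for
$j=*$. These periods span a space of dimension $2r$, and every period is a
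rational linear combination of the integrals over $\cA_j$ and $\cB_j$.}

The proof is given in Appendix A. The $a_j$ are the electric periods: they are
power series in $\mu$ and tend to classical periods of the ALE space. The
$a_{D,j}$ are the magnetic periods. Their terms are those of $a_j$ multiplied
by
\begin{equation}
\frac{i}{2\pi}\Big[\log\frac{\mu}{v^\gamma}-2\psi(1+n)+\alpha\psi(1-A)
+\beta\psi(1-B)+\gamma\psi(1+C)\Big]-j_1\alpha-j_2\beta,
\end{equation}
where $\psi=\G'/\G$, and $\psi/\G$ is understood as a limit at the poles.

To describe strong coupling, let $g_\alpha(A)=\G(A)$ if $\alpha>0$, and let
$g_\alpha(A)$ be the entire function $(1-e^{2\pi iA})\G(A)$ if $\alpha\le0$.
Define
\begin{equation}\label{strong}
\Psi=\frac{i}{4\pi^2}\sum_\ell\frac{(-u)^\ell}{\ell!}
\sum_{\rm poles}\Res_{s}\;
\frac{g_\alpha(A)\,g_\beta(B)\,\G(-C)}{\G(1+s)^2}\,\mu^sv^C .
\end{equation}
Our second result is the following. \emph{The sum (\ref{strong}) converges for
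$0<|v|<v_*$ and sufficiently small $u$. Except for $C_r$, it is the
continuation of $a_{D,0}$ at $\mu>0$ along the positive $v$-axis, passing above
$v_*$. For $C_r$ it is the continuation, at $\arg\mu=\pi/r$, of the combination
(\ref{Cr}) below. In all cases $\Psi$ and its monodromy images span all $2r$
periods, if for $D_r$ and $E_7$ the continuations of $a_*,a_{D,*}$ are added.}

The continuation is derived in Appendix B, and the last statement is checked
group by group below. We use the rotations $\mu\to e^{2\pi i}\mu$ and
$v\to e^{2\pi i}v$, which preserve the space of periods. By projecting on their
generalized eigenspaces, we see that the part of (\ref{strong}) with a fixed
class of $(s,C)$ modulo $\mathbb Z^2$ is itself a combination of periods. So is
the coefficient of any logarithm in it. Different $\ell$ and different poles
give different monomials, so a class contributes as soon as one of its terms is
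nonzero.

\section{$A_r$, $D_r$ and $E_r$ gauge theory}

In these theories $A$ and $B$ do not depend on $s$. For example, for $E_8$ let
$\ell_{mn}$ be the exponent of the modulus that multiplies $x^my^n$. Then
\begin{equation}
A=\frac15\Big(1+\sum m\,\ell_{mn}\Big),\qquad
B=\frac13\Big(1+\sum n\,\ell_{mn}\Big),
\end{equation}
and (\ref{weak}) gives all sixteen periods. For $SU(3)$ we have
$A=(1+\ell)/3$ and $B=1/2$. By the multiplication formula for $\G$, the terms
of $\Phi_0(0)$ with $3\mid\ell$ add up to a multiple of
\begin{equation}
v^{1/3}F_4\Big(-\frac16,\frac13,\frac23,1;
-\frac{4u^3}{27v^2},\frac{4\mu}{v^2}\Big).
\end{equation}
With $u\to-u$ and $4\mu=\Lambda^6$ this is the known Appell function at large
$v$ \cite{KLT,MSS}.

Since $\phi=1$, the only singular points on the $v$-axis are
$v=\pm2\sqrt\mu$. In particular the periods are holomorphic at the origin. The
poles in (\ref{strong}) are at $C=m=0,1,2,\dots$, that is, at
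\begin{equation}
s=\frac{1-\sum_id_i\ell_i-hm}{2h}.
\end{equation}
Continuing through the upper half of the $v$-plane, we obtain
\begin{align}
a_{D,j}&=\frac12\sum_{\ell,m}e^{2\pi i(j_1A+j_2B)}\,e^{2\pi is}\,T(\ell,s),
\label{ADE1}\\
a_j-a_{D,j}&=\frac12\sum_{\ell,m}e^{2\pi i(j_1A+j_2B)}\,T(\ell,s).
\label{ADE2}
\end{align}
The same holds for $j=*$ with the replacement described above. Thus one summand
serves in both regions: it is summed over integral $s$ at weak coupling and
over integral $C$ at strong coupling.

Equation (\ref{ADE1}) follows from (\ref{strong}) and
$g_0(A)=-2\pi ie^{i\pi A}/\G(1-A)$, because the continuation is done for each
$\ell$ separately and the factors depending on $j$ are constant in $s$. For the
lower half plane, complex conjugation of (\ref{conn}) replaces $e^{2\pi is}$ by
$-e^{-2\pi is}$. Now the rotation $\mu\to e^{2\pi i}\mu$ sends $a_{D,j}$ to
$a_{D,j}-a_j$, multiplies $T$ by $e^{2\pi is}$, and moves $v/\sqrt\mu$ to the
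lower half plane. This gives (\ref{ADE2}).

These two formulas contain all $2r$ periods. In $\Psi$ itself, the terms with
$|\ell|\le1$ give every class of $s$ with $2hs$ congruent modulo $h$ to an
exponent of the group. The only exponent missed is the one carried by
$\Phi_*$, and the remaining exponents are distinct. This proves the spanning
statement of section three. For $A_r$, (\ref{ADE1}) and (\ref{ADE2}) are the
expansion of \cite{DDN}, up to normalization and the choice of cycles.

We can also compare with the Picard-Fuchs equations. Let $\theta_\mu=\mu\pa_\mu$.
From (\ref{T}) we have $\mu\pa_v^2T(\ell,s-1)=s^2T(\ell,s)$, so
$(\theta_\mu^2-\mu\pa_v^2)\Phi_j=O(\ep^2)$. Hence all periods satisfy the
scaling equation of \cite{IY}.

\section{$B_r$, $C_r$ and $F_4$ gauge theory}

For these groups $\cX$ is singular at the origin of the moduli space, at
$x=y=w=0$, $z^2=-\mu$. Correspondingly (\ref{strong}) has a second family of
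poles, which gives the periods that are not holomorphic there. In the counts
below, every odd residue of $2h^\vee s$ at the poles of $\G(-C)$ is reached by
varying the exponent of the modulus of dimension two.

For $B_r$ we label $\ell_i$ so that $f_i=x^{2i}$. Then
\begin{equation}
A=\frac{1+2s+2\sum i\ell_i}{2r},\qquad B=\frac12 .
\end{equation}
The poles of $\G(-C)$ have $(4r-2)s$ odd and give $2r-1$ classes. At $\ell=0$,
$s=-1/2$ we have $A=0$ and $C=1$, so the pole is double. The coefficient of its
logarithm is one more solution, and the total is $2r$.

For $C_r$, with $f_i=x^i$,
\begin{equation}
A=\frac{\frac12-s+\sum i\ell_i}{r},\qquad B=s+\frac12 .
\end{equation}
At $s=n+\ep$ we have $e^{-2\pi irA}=-e^{2\pi i\ep}$, and therefore
\begin{equation}
\sum_{m=0}^{r-1}\frac{e^{-2\pi imA}}{\G(1-A)}
=(1+e^{2\pi i\ep})\,\frac{e^{i\pi A}\G(A)}{2\pi i}.
\end{equation}
Let $\Phi_+$ be $\Phi_0$ with $1/\G(1-A)$ replaced by
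$e^{i\pi A}\G(A)/2\pi i$. The combination that continues to $\Psi$ is
\begin{equation}\label{Cr}
-\frac{\Phi_+'(0)}{2\pi i}
=\sum_{m=0}^{r-1}\Big(\frac12a_{D,(-m,0)}+\frac14a_{(-m,0)}\Big).
\end{equation}
The poles of $\G(-C)$ have $(2r+2)s$ odd. There $A=C+|\ell|+s$ is not an
integer, so $g_\alpha(A)\ne0$ and we obtain $r+1$ classes. The poles of $\G(B)$
at $\ell=0$, $s=\frac12-m$ with $1\le m\le r-1$ have $A=m/r$ and
$C\equiv\frac12+\frac mr$. They give $r-1$ further solutions; for $m=r/2$ the
pole is double and the new solution comes from the logarithm. The total is
again $2r$.

For $F_4$ we write $H=x^4+y^3-w^2+u_2x^2y+u_6x^2+u_8y+v$. Then
\begin{equation}
A=\frac{1+2\ell_2+2\ell_6+2s}{4},\quad B=\frac{1+\ell_2+\ell_8}{3},\quad
C=\frac{1-2\ell_2-6\ell_6-8\ell_8-18s}{12}.
\end{equation}
At the poles of $\G(-C)$ the number $18s$ is odd and congruent to $3B$ modulo
$3$. The factor $g_0(B)$ vanishes exactly when $B$ is an integer. This leaves
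the six classes $18s\equiv1,5,7,11,13,17$ modulo $18$. The pole of $\G(A)$ at
$s=-1/2$, with $\ell_2=\ell_6=0$ and $\ell_8=0,1$, gives two more, with $C=5/6$
and $C=1/6$. We have found all eight periods.

\section{Exceptional group $G_2$}

The threefold is
\begin{equation}\label{G2}
w^2=x^3+y^3+uxy+v-zx-\frac\mu zy .
\end{equation}
Put $x+y=u/3-\xi^2$. The right side is then quadratic in $x-y$, with leading
coefficient $-3\xi^2/4$. With $z=-3z'$ and $\mu=9\mu'$, its discriminant
vanishes on
\begin{equation}
3\Big(z'-\frac{\mu'}{z'}\Big)^2
+6\xi^2\Big(\frac u3-\xi^2\Big)\Big(z'+\frac{\mu'}{z'}\Big)
=\xi^2\Big[\Big(\xi^2-\frac u3\Big)^2\Big(\xi^2-\frac{4u}3\Big)-4v\Big].
\end{equation}
Integration over the vanishing circle reduces $\Omega$ to a constant times
$d(\xi\,dz/z)$. This is the spectral curve in the special parameterization of
\cite{MSS}, with $\tilde v=4v$. That parameterization works because it is the
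one in which each modulus multiplies a monomial of (\ref{G2}).

The weak coupling periods are given by (\ref{weak}) with
\begin{equation}
A=B=\frac{1+\ell+s}{3},\qquad C=\frac{1-2\ell-8s}{6}.
\end{equation}
At $u=v=0$ a singular point would have $x=y=0$, where the $x$-derivative of
(\ref{G2}) does not vanish. So the origin is a regular point. In (\ref{strong})
the poles of $\G(A)^2$ cancel against the zeros of $\G(1+s)^{-2}$, and we
obtain the Taylor series
\begin{equation}
a_{D,0}=\frac{3i}{16\pi^2}\sum_{\ell,m\ge0}
\frac{\G\big(\frac{3+2\ell-2m}{8}\big)^2}{\G\big(\frac{9-2\ell-6m}{8}\big)^2}
\frac{(-u)^\ell(-v)^m}{\ell!\,m!}\,\mu^{(1-2\ell-6m)/8}.
\end{equation}
Its four parts with fixed $\ell-m$ modulo $4$ form a basis of the periods.

We turn to the Picard-Fuchs equations. With $\theta_u=u\pa_u$ and
$\theta_v=v\pa_v$, they consist of the homogeneity relation
$(2\theta_u+6\theta_v+8\theta_\mu-1)\Pi=0$ and of $\cL_1\Pi=\cL_2\Pi=0$, where
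\begin{equation}\label{PF}
\cL_1=\theta_\mu^2-\mu\pa_u\pa_v,\qquad
\cL_2=9\pa_u^2-u(1+\theta_u+2\theta_\mu)\pa_v-\mu\pa_v^2 .
\end{equation}
Indeed, for $\cL_1$ we have $\mu\pa_u\pa_vT(\ell+1,s-1)=s^2T(\ell,s)$. In
$\cL_2\Phi_j$ the monomial $u^\ell\mu^s$ comes from $T(\ell+2,s)$,
$T(\ell-1,s)$ and $T(\ell,s-1)$. These carry the same phase, and their
contributions are a common factor times
\begin{equation}
(\ell+s)^2-\ell(\ell+2s)-s^2=0 .
\end{equation}
For both operators, the term missing at $n=0$ is $O(\ep^2)$. So they annihilate
$\Phi_j(0)$ and $\Phi_j'(0)$. Conversely, set $\mu=1$ by homogeneity. At
$u=v=0$ the principal parts are $-\pa_u\pa_v$ and $9\pa_u^2-\pa_v^2$. Their
symbols have no common zero, so there are at most four independent solutions.
The system is therefore complete.

The order three recursion of the series of \cite{MSS} corresponds, up to the
signs of its two arguments, to the operator
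$\cL_3=9\pa_u^3-(1+\theta_u+\theta_\mu)^2\pa_v$. Since $\pa_uu=1+\theta_u$,
\begin{equation}
\cL_3=\pa_u\cL_2-\pa_v\cL_1 .
\end{equation}
This is the reduction that was sought in \cite{MSS}: modulo $\cL_1$, the third
order operator has the left factor $\pa_u$.

As the equations are of second order and rank four, one may ask whether better
variables make them an Appell-Horn system. Our third result is that they do
not. \emph{Take any of the fourteen complete Horn series of order two
\cite{HTF}, with any parameters, and let $U$ be the solution space of its
hypergeometric system (\ref{R}). There are no algebraic functions $x_1,x_2$ of
$(u,\mu)$ and no function $g$ such that, at $v=1$, all $G_2$ periods have the
form $g\,F(x_1,x_2)$ with $F\in U$.}

The obstruction is visible at one loop. By $\cL_2$ and homogeneity, the
coefficient $\eta$ of $\mu^\ep$ in $\Phi_j$ satisfies, modulo $\ep^2$, the
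Gauss equation
\begin{equation}\label{Gauss}
\Big[\theta_t\Big(\theta_t-\frac13\Big)
-t\Big(\theta_t+\frac{1+2\ep}3\Big)\Big(\theta_t+\frac{8\ep-1}6\Big)\Big]\eta=0,
\qquad t=-\frac{u^3}{27},\quad v=1.
\end{equation}
Its exponent differences at $t=0,\infty,1$ are
\begin{equation}\label{exps}
\frac13,\qquad\frac12-\frac23\ep,\qquad\frac12-2\ep .
\end{equation}
Their slopes in $\ep$ are in the ratio $0:1:3$, which reflects the squared
lengths of the short and long roots. In Appendix C we show that this ratio
survives any algebraic change of variables, and that no Horn system of order
two can produce it.

\section{Conclusion}

We have expressed all periods of pure $N=2$ Yang-Mills theory, for every simple
gauge group, by the series (\ref{Phi}) at weak coupling and by (\ref{strong})
at strong coupling. The group enters only through the affine functions $A$ and
$B$. For $G_2$ we have related the hypergeometric and Picard-Fuchs equations,
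and proved that the theory is not an algebraic pullback of an Appell-Horn
system.

Two points are not addressed. Our cycles are integral and generate the periods
over $\mathbb Q$, but we have not extracted from them a symplectic basis of the
charge lattice. Also, the negative result for $G_2$ does not cover expressions
that involve derivatives of Horn functions, or functions of more than two
variables.

\appendix

\section{Explicit evaluations in the weak coupling region}

By homogeneity we set $v=1$. We take $u$ small, so that the surface
$S=\{H=0\}\subset\mathbb C^3$ is smooth, and write $d^3x=dx\,dy\,dw$.

\paragraph{Chains ending on $S$.}
Let $u=0$, and fix $\theta_0$ slightly less than $\pi$. Consider the two-chain
\begin{equation}
X=e^{i\theta},\qquad Y=(1+e^{i\theta})e^{i\chi},\qquad
|\theta|\le\theta_0,\quad|\chi|\le\pi .
\end{equation}
At $\theta=\pm\theta_0$ attach caps, on which $Y$ is kept fixed and $X$ moves
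linearly to $-1-Y$. Neither $X$ nor $Y$ vanishes on the resulting chain. The
function $Z=1+X+Y$ vanishes exactly on its boundary, and has argument
$(\theta+\chi)/2$. Take $\arg X=\theta+2\pi j_1$ and
$\arg Y=\theta/2+\chi+2\pi j_2$, extended continuously to the caps. This
determines $\log x$ and $\log y$. Letting $w$ run from $-\sqrt Z$ to $\sqrt Z$,
we obtain a compact three-chain $\Delta_j$ with boundary $\delta_j\subset S$.

For a monomial $f$ with complex exponents, write $xyf=X^AY^B$, so that
$f\,dx\,dy=X^{A-1}Y^{B-1}dX\,dY/pq$. We claim that, with a suitable
orientation,
\begin{equation}\label{Dir}
J(\nu,f):=\int_{\Delta_j}\frac{fH^\nu\,d^3x}{\G(1+\nu)}
=\frac{\kappa\,e^{2\pi i(j_1A+j_2B)}}{\G(1-A)\G(1-B)\G(A+B+\nu+\frac32)} .
\end{equation}
By analyticity it suffices to take ${\rm Re}\,\nu$ and ${\rm Re}\,B$ large. By
Stokes' theorem the integral does not depend on $\theta_0$, and the caps give
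nothing as $\theta_0\to\pi$. The $w$ integral gives
$\sqrt\pi Z^{\nu+1/2}/\G(\nu+\frac32)$. We then apply Cauchy's formula
\begin{equation}
\frac1{2\pi}\int_{-\pi}^{\pi}e^{iB\chi}(1+e^{i\chi})^\nu d\chi
=\frac{\G(1+\nu)}{\G(1-B)\G(1+B+\nu)}
\end{equation}
first to $\chi$ and then to $\theta$. This proves (\ref{Dir}).

For $D_r$ and $E_7$ we also use a chain $\Delta_*$. Let $x$ go $q$ times round
$|x|=1/2$, and let $y=t\,(-(1+x^p)/x)^{1/q}$ with $0\le t\le1$. Close the
boundary at $t=0$ with $q$ discs in $y=0$, on which $d^3x$ vanishes, and add
the $w$ interval as before. The integrals over $w$ and $t$ leave
\begin{equation}
\frac{\sqrt\pi\,(-1)^B\,\G(B)}{q\,\G(B+\nu+\frac32)}
\oint x^{pA-1}(1+x^p)^{B+\nu+1/2}dx .
\end{equation}
This vanishes unless $A\in\mathbb Z$. In that case the binomial series gives
(\ref{Dir}) with the replacement that defines $\Phi_*$.

\paragraph{Cycles in $\cX$.}
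We drop the index $j$. On $\Delta$ the functions $\log\phi$ and $\arg H$ are
continuous. Put $R=H/\sqrt\phi$. Near $\delta$, $R$ is a submersion onto a
small disc, so $\delta$ extends to a family of cycles $\delta_g\subset\{R=g\}$
for $|g|\le2\rho$. By rotating in this disc we deform $\Delta$, keeping
$\arg R$ continuous, into the union of two parts. One is the collar
$\bigcup_{0\le g\le\rho}\delta_g$, on which $\arg R=0$. The other is a compact
chain $\Delta'$ on which $R\ne0$. This does not change (\ref{Dir}), and the
construction persists for small $u$. Define
\begin{equation}
m(g)=\int_{\delta_g}\frac{d^3x}{\sqrt\phi\,dR}=\sum_{l\ge0}m_lg^l,\qquad
M(s)=J(-2s-1,\phi^s),
\end{equation}
where $m_l=O((2\rho)^{-l})$. Then $M=M_1+M_2$, with
\begin{equation}\label{M}
M_1(s)=\frac1{\G(-2s)}\sum_l\frac{m_l\,\rho^{l-2s}}{l-2s},\qquad
M_2(s)=\frac1{\G(-2s)}\int_{\Delta'}R^{-2s-1}\frac{d^3x}{\sqrt\phi}.
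\end{equation}
So $M$ is entire, and $M(n)=(2n)!\,m_{2n}$.

In terms of $\zeta=z\phi_+/\sqrt\phi$, the equation of $\cX$ is
$\zeta+\mu/\zeta=R$, and
\begin{equation}
\Omega=\frac{d^3x}{\sqrt\phi\,(\zeta-\mu/\zeta)}
=\frac{d^3x}{\sqrt\phi\,dR}\wedge\frac{d\zeta}{\zeta}.
\end{equation}
Take $\mu>0$ small. Let $\cA$ be the union of the $\delta_{\zeta+\mu/\zeta}$
over $|\zeta|=\sqrt\mu$. Then
\begin{equation}\label{Aper}
\int_\cA\Omega=2\pi i\sum_n\binom{2n}{n}m_{2n}\mu^n=2\pi i\,W(0),\qquad
W(\ep)=\sum_{n\ge0}\frac{\mu^{n+\ep}M(n+\ep)}{\G(1+n+\ep)^2}.
\end{equation}
For $\cB$, take the union of the $\delta_{\zeta+\mu/\zeta}$ over the interval
$\zeta>0$, $\zeta+\mu/\zeta\le\rho$. Close its two ends with the two lifts of
$\Delta'$ to $\cX$, oppositely oriented. These lifts exist because
$|R|^2>4\mu$ and $\phi\ne0$ on $\Delta'$. They contribute
\begin{equation}
2\int_{\Delta'}\frac{d^3x}{\sqrt\phi\sqrt{R^2-4\mu}}
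=2\sum_n\binom{2n}n\mu^n\int_{\Delta'}R^{-2n-1}\frac{d^3x}{\sqrt\phi}.
\end{equation}
Since $1/\G(-2n-2\ep)=-2(2n)!\,\ep+O(\ep^2)$, this is the part of $-W'(0)$ that
comes from $M_2$.

The interval contributes $L(\mu)=\int m(\zeta+\mu/\zeta)\,d\zeta/\zeta$, which
we set to zero for $\mu>\rho^2/4$. For ${\rm Re}\,s<0$, the substitution
$\mu=\zeta\zeta'$ gives
\begin{equation}
\int_0^\infty\mu^{-s-1}L(\mu)\,d\mu
=\iint_{\zeta+\zeta'<\rho}(\zeta\zeta')^{-s-1}m(\zeta+\zeta')\,d\zeta\,d\zeta'
=\G(-s)^2M_1(s).
\end{equation}
By (\ref{M}) and Stirling's formula, $\mu^s\G(-s)^2M_1(s)$ is
$O(|s|^{-3/2}(4\mu/\rho^2)^{{\rm Re}\,s})$ for ${\rm Re}\,s\ge-1/4$, away from
$\frac12\mathbb Z$. We may therefore invert the Mellin transform and move the
contour to the right. As $\G(-s)^2=\pi^2/(\G(1+s)^2\sin^2\pi s)$, the double
poles give the part of $-W'(0)$ that comes from $M_1$. Hence
\begin{equation}\label{Bper}
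\int_\cB\Omega=-W'(0).
\end{equation}

It remains to expand in $u$. For large ${\rm Re}\,\nu$ the moving boundary does
not contribute, so $\pa_{u_i}J(\nu,f)=J(\nu-1,f_if)$. The collar expansion
shows that $J$ is entire in $\nu$, so this holds for all $\nu$. The Taylor
coefficients of $M(s)$ are thus given by (\ref{Dir}) with
$\nu=-2s-1-|\ell|$, and $W=\kappa\Phi_j$. By (\ref{M}),
$M(n+\ep)/\G(1+n+\ep)^2$ grows at most exponentially in $n$, uniformly for
$|\ep|\le1/4$ and $u$ in a small polydisc. Cauchy's estimates then give
absolute convergence. Equations (\ref{Aper}) and (\ref{Bper}) become
(\ref{weak}).

\paragraph{Completeness.}
Consider the $r$ terms of $\Phi_j(0)$ with $n=0$ and $|\ell|\le1$. They have
$C>-1$, and their pairs $(A,B)$ are distinct. From the table, $0<A,B<1$, with
one exception for $D_r$ and for $E_7$: the monomials $y$ and $y^2$ respectively
give $(A,B)=(0,1)$. This exceptional term is the only one of the $r$ that
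occurs in $\Phi_*$. The others occur in $\Phi_j$ with distinct characters of
$j$. So the $a_j$ span at least $r$ dimensions. Since
$2\pi i\,a_{D,j}+a_j\log\mu$ is holomorphic in $\mu$, the $a_j$ and $a_{D,j}$
together span at least $2r$.

Periods factor through the invariant homology $H_3(\cX;\mathbb Q)^\sigma$, so
it suffices to show that its dimension is at most $2r$. Let $\mathcal Y$ be the
part of $\cX$ over an annulus on which $z$ and $\mu/z$ are both small. It is
homotopic to $S\times S^1$. The invariant monomials in the basis of fact 2 are
$1$ and the $f_i$. Hence $H_2(\mathcal Y)^\sigma$ and $H_3(\mathcal Y)^\sigma$
both have dimension $r$. By fact 3, $H_3(\cX,\mathcal Y)^\sigma$ has dimension
at most $2kr/k=2r$.

The cycle $\cA_j$ is $\delta_j\times S^1$, and the $a_j$ span $r$ dimensions.
So the invariant parts of the $\delta_j$ span $H_2(\mathcal Y)^\sigma$. Each
$\delta_j$ bounds the half $\zeta\ge\sqrt\mu$ of $\cB_j$. The last map in the
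exact sequence
\begin{equation}
H_3(\mathcal Y)^\sigma\to H_3(\cX)^\sigma\to H_3(\cX,\mathcal Y)^\sigma\to
H_2(\mathcal Y)^\sigma
\end{equation}
is therefore onto, and $\dim H_3(\cX)^\sigma\le r+2r-r=2r$.

\section{Explicit evaluations in the strong coupling region}

We need a connection formula for Barnes integrals of a classical type
\cite{Nor}, and include a short proof. Let $D_1,\dots,D_P$ be real affine
functions of $s$ with negative slopes. Let $E_1,\dots,E_Q$ have positive
slopes, with $E_1=-C$. Suppose that $\Sigma=\sum D_i+\sum E_i$ is constant, and
put
\begin{equation}
I(s)=\frac{\prod\G(D_i)}{\prod\G(1-E_i)}\mu^sv^C,\qquad
\tilde I(s)=\frac{\prod\G(E_i)}{\prod\G(1-D_i)}\mu^sv^C,\qquad\mu>0 .
\end{equation}
In the cases below, Stirling's formula bounds both, away from their poles, by a
multiple of $|s|^{\Sigma-(P+Q)/2}(v_*/v)^{\gamma\,{\rm Re}\,s}$, with $v_*$ as
in (\ref{vstar}). We claim that continuation from $v>v_*$ to $0<v<v_*$, passing
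above $v_*$, gives
\begin{equation}\label{conn}
\sum\Res I\ \longrightarrow\ c\sum\Res\tilde I,\qquad
c=(2\pi i)^P(-2\pi i)^{-Q}e^{-i\pi\Sigma}.
\end{equation}

The derivative $\pa_v$ turns (\ref{conn}) for $C$ into (\ref{conn}) for $C-1$.
So we may add a large integer to $C$ and assume that $I$ and $\tilde I$ are
$O(|s|^{-2})$ on the imaginary axis. Let $F$ and $\tilde F$ be their integrals
$\int ds/2\pi i$ upwards along this axis. The contours are bent so that the
poles of $I$ lie to the right and those of $\tilde I$ to the left. Closing the
contours gives
\begin{equation}
(F,\tilde F)=\Big(-\sum\Res I,\ 0\Big)\quad(v>v_*),\qquad
(F,\tilde F)=\Big(0,\ \sum\Res\tilde I\Big)\quad(v<v_*).
\end{equation}
By the reflection formula, $I/\tilde I$ tends to $c$ exponentially fast as
$s\to+i\infty$. For $\arg v>0$, $v^C$ decays exponentially as $s\to-i\infty$.
Hence $F-c\tilde F$ is holomorphic for small positive $\arg v$ and continuous
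up to the real axis. Its boundary values on the two sides of $v_*$ prove
(\ref{conn}).

Now fix $\ell$. The coefficient of $u^\ell/\ell!$ in $\Phi_0'(0)$ is the sum of
the residues of
\begin{equation}
\frac{\G(-s)^2\mu^sv^C}{\G(1-A)\G(1-B)\G(1+C)} .
\end{equation}
We take factors independent of $s$ outside and apply (\ref{conn}) with the
following data.
\begin{center}
\begin{tabular}{c|c|c|c}
 &$D_i$&$E_i$&$c$\\ \hline
$A_r,D_r,E_r$&$-s,-s$&$-C$&$-2\pi(-1)^{|\ell|}e^{i\pi(A+B)}$\\
$B_r,F_4$&$-s,-s$&$-C,A$&$-i(-1)^{|\ell|}e^{i\pi B}$\\
$G_2$&$-s,-s$&$-C,A,B$&$(-1)^{|\ell|}/2\pi$\\
$C_r$&$-s,-s,A$&$-C,B$&$2\pi(-1)^{|\ell|}$
\end{tabular}
\end{center}
For $C_r$ we start from $\Phi_+$ and absorb the $s$ dependence of $e^{i\pi A}$
into $\mu e^{-i\pi/r}>0$. The poles of $\G(A)$ are then cancelled by zeros of
$1/\G(1-B)$. Multiplying by $-1/2\pi i$ and using
$e^{i\pi A}/\G(1-A)=ig_0(A)/2\pi$, we find in every row the coefficient in
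(\ref{strong}).

By section two, $\cX$ is smooth along the path at $u=0$, so the period is
holomorphic in $u$ in a neighbourhood of it. Its Taylor coefficients are the
continuations just computed. Hence the sum over $\ell$ converges for small $u$.

\section{Comparison of $G_2$ with the Appell-Horn systems}

In this appendix $x,y$ denote the arguments $x_1,x_2$ of the Horn series, and
$F_i,G_i,H_i$ are Horn's names for the series. Up to a constant and the signs
of $x,y$, the coefficient of $x^{m_1}y^{m_2}$ is
$\prod_i\G(1+c_i+b_i\cdot m)^{-1}$, where $b_i\in\mathbb Z^2$ and
$\sum b_i=0$. Its recursions are expressed by the operators
\begin{equation}\label{R}
R_l=\prod_{b_i\cdot l>0}[c_i+b_i\cdot\theta]_{b_i\cdot l}
-x^{l_1}y^{l_2}\prod_{b_i\cdot l<0}[c_i+b_i\cdot\theta]_{-b_i\cdot l},
\qquad l\in\mathbb Z^2 .
\end{equation}
Here $\theta=(x\pa_x,y\pa_y)$ and $[L]_n=L(L-1)\cdots(L-n+1)$. Their common
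solution space $U$ contains every branch of the series. This is a homogeneous
GKZ system \cite{GKZ,Bod}, and such systems have regular singularities
\cite{Hotta}.

Suppose that the periods lie in $gU$. Their ratios depend on two variables,
since a ratio of electric periods is nonconstant at $\mu=0$ and $a_D/a$
contains $\log\mu$. So $x,y$ are algebraically independent and $\dim U\ge4$.

\paragraph{The systems of rank four.}
For $F_1,G_1,G_2,G_3,H_3,H_6$, the operators $R_{(1,0)}$, $R_{(0,1)}$ and one
of $R_{(1,\pm1)}$ have order two. Their principal symbols are linearly
independent for $|x|\ll|y|\ll1$, so $\dim U\le3$. Inverting variables turns
$F_3,H_2$ into $F_2$, and $H_7$ into $H_4$. Five cases remain. We list the
$b_i$, with a square marking a repeated vector, and the resultant of the
symbols of $R_{(1,0)}$ and $R_{(0,1)}$ in the customary signs.
\begin{center}\small
\begin{tabular}{c|l|l}
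$F_2$&$(1,0)^2,(0,1)^2,(-1,0),(0,-1),(-1,-1)$&$(1-x)(1-y)(1-x-y)$\\
$F_4$&$(1,0)^2,(0,1)^2,(-1,-1)^2$&$(1-x-y)^2-4xy$\\
$H_1$&$(1,0)^2,(0,1),(0,-1),(-1,1),(-1,-1)$&$(1-x)((1+y)^2-4xy)$\\
$H_4$&$(1,0)^2,(0,1)^2,(0,-1),(-2,-1)$&$(1-4x)((1-y)^2-4x)$\\
$H_5$&$(1,0),(0,1)^2,(1,-1),(-2,-1)$&$(1+4x)^2-y-36xy+27xy^2$
\end{tabular}
\end{center}
The resultant is the determinant of the linear equations for the four third
derivatives. Thus $\dim U=4$, and in $(\mathbb C^*)^2$ the system is singular
only on the listed curves, which we call the \emph{singular curves}.

No factor of the resultant is repeated. Near a generic point of a singular
curve we therefore get a first order system for the function, its first
derivatives and one second derivative, in which only the last equation has a
pole, and this pole is simple. On a transversal disc, clearing the pole gives
an operator of index three on holomorphic functions. So there are at least
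three holomorphic solutions, and the monodromy $M$ satisfies
\begin{equation}\label{refl}
{\rm rank}\,(M-1)\le1 .
\end{equation}

Compactify $(\mathbb C^*)^2$ to a smooth toric surface whose fan contains all
$b_i$. From the table, each toric boundary curve meets the singular curves in
at most one point. The points where all these curves fail to cross normally
are:
\begin{itemize}
\item for $F_2$, ordinary triple points at $(1,0)$ and $(0,1)$;
\item for $F_4$, simple tangencies with the two axes and the line at infinity;
\item for $H_1$, simple tangencies at $(0,-1)$ and $(1,1)$;
\item for $H_4$, a simple tangency at $(0,1)$ and an ordinary triple point at
$(\frac14,0)$;
\item for $H_5$, a simple tangency at $(-\frac14,0)$ and an ordinary cusp at
$(\frac1{12},\frac89)$.
\end{itemize}
Resolve these points minimally. We call the points where one component meets
the others its \emph{punctures}. Every toric or exceptional component is
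rational and has at most three punctures. If an exceptional one has three, then
one of them lies on a singular curve. A curve created by any further blow-up
has at most two punctures when it first appears.

\paragraph{The image of the weak coupling divisor.}
Continue the assumed identity to small $\mu$, where $x,y$ are Puiseux series in
$\mu$. The order in $\mu$ is a divisorial valuation of $\mathbb C(x,y)$. By
Zariski's lemma \cite{KM}, it is the order along a curve $E$ that appears after
finitely many blow-ups. The variable $t$ of (\ref{Gauss}) is a nonconstant
algebraic function on $E$.

A power of the monodromy around $E$ is a scalar times $e^{\mathcal N}$, where
$\mathcal N$ is proportional to the map $a_{D,j}\mapsto a_j$, $a_j\mapsto0$. It
has rank two. By (\ref{refl}), $E$ is not a singular curve. So $E$ is toric or
exceptional.

Let $\tau_\ep=\eta_1/\eta_2$ modulo $\ep^2$, where $\eta_1,\eta_2$ are the
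coefficients of $\mu^\ep$ in $\Phi_{(0,0)}$ and $\Phi_{(1,0)}$. The factor $g$
cancels in this ratio. By (\ref{exps}), $\tau=\tau_0$ is the Schwarz map of
type $(2,2,3)$. Hence $t$ is a rational function of $\tau$, invariant under the
six M\"obius maps that permute the three points over $t=\infty$.

The monodromy along a loop in $E$, pushed slightly off $E$, commutes with
$\mathcal N$. It therefore acts on $\tau_\ep$ by a M\"obius map with
coefficients in $\mathbb C[\ep]/(\ep^2)$. It acts trivially for a small loop
around a point that is not a puncture. Write the Schwarzian derivative as
$\{\tau_\ep,\tau\}=\ep\,Q(\tau)$. Then $Q\,d\tau^2$ is single valued on $E$. By
(\ref{exps}), its only poles on the $\tau$-sphere are double poles, with
coefficient $4/3$ at the three points over $t=\infty$ and $4$ at those over
$t=1$. Every monodromy of $\tau$ must permute the first three points, and so
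fixes $t$. Thus $t$ is a rational function on $E$.

We show that it has degree one. At a zero or pole of $1-t$ the function
$\tau_\ep$ has a logarithm, so such a point is a puncture. A zero of $t$ is a
puncture unless its order is divisible by three. Suppose that $1-t$ has three
distinct zeros and poles. Then $d\log(1-t)$ has a single simple zero, so $t$
has no zero of order three or more. A fourth puncture would be needed, which is
impossible. Hence $1-t=\xi^d$ in some coordinate $\xi$ on $E$. The $d$ zeros of
$t$ are simple, so they are punctures, and $d=1$.

It follows that $E$ has exactly three punctures, and $\tau$ has nontrivial
monodromy at each. Suppose that one lies on a singular curve. Its monodromy $M$
commutes with $\mathcal N$, so it acts in the same way on
${\rm im}\,\mathcal N$ and on $U/{\rm im}\,\mathcal N$. By (\ref{refl}) it acts
trivially on both, and then it fixes $\tau$. This is a contradiction, so $E$ is
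toric.

\paragraph{Toric curves.}
Choose monomial coordinates $(x,y)$ with $E=\{x=0\}$, and write
$b_i=(b_i',b_i'')$ in the corresponding basis. The singularities are regular,
so after rescaling $\ep$ the two functions $\Phi_j/g$ have leading terms
$x^{\rho+\ep}\tilde\eta_{1,2}(y,\ep)$ modulo $\ep^2$, with
$\tilde\eta_1/\tilde\eta_2=\tau_\ep$.

These terms are annihilated by the first product in $R_{(1,0)}$. In that
product the factors with $b_i''=0$ give a scalar $f(\ep)$, and the others give
a polynomial in $y\pa_y$ that is nonzero at $\ep=0$. If $f\not\equiv0$ modulo
$\ep^2$, then $\tilde\eta_{1,2}(y,0)$ are finite sums of terms $y^c\log^ny$.
Then $\tau$ would have at most two branch points, whereas it has three. So $f$
has a double zero. A falling factorial has only simple zeros, and therefore two
of the $b_i$ lie on the ray of $E$.

For each repeated vector in the table, $R_{(0,1)}$ acts on the leading terms as
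a Gauss operator in $y$. Its exponents at $0$ and $\infty$ have slopes
$\pm b_i'/b_i''$ in $\ep$, and the exponent at the third point follows from the
Fuchs relation. Up to order and signs, the slopes of the three exponent
differences are
\begin{equation}
\begin{gathered}
F_2:\ (0,1,1),\qquad F_4:\ (0,0,2),\qquad H_1:\ (1,1,2),\\
H_4:\ (0,2,2)\ \text{or}\ (0,0,1),\qquad H_5:\ (0,1,2).
\end{gathered}
\end{equation}
Since $t$ is a M\"obius function of $y$, the Schwarzian derivative of
$\tau_\ep$ requires these slopes to be in the ratio $0:1:3$ of (\ref{exps}).
None of them is, which completes the proof.

\end{document}
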